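\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\1{{\bf 1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal smoothing for cubic NLS on $\R^+$]{Optimal smoothing for the cubic nonlinear Schr\"odinger equation on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact regularity of the nonlinear part of solutions of the cubic nonlinear Schr\"odinger equation on the half line. For data at the $H^s$ level, $s\geq0$, it always gains $a$ derivatives if and only if $a\leq\min(2s,1)$ and $s+a<\frac52$. Erdo\u gan and Tzirakis had obtained the range $a<\min(2s,\frac12,\frac52-s)$. The barrier at $\frac52$ comes from an explicit corner singularity, and after its removal a full derivative is gained for every $s>\frac12$. For $1\leq s<\frac32$ and boundary data in $H^1$ we also prove that the solution stays bounded in $H^s$, and that the $H^{s+a}$ norm of the nonlinear part is $O(t^{a/4s})$. This rate is optimal. All results hold for both signs of the nonlinearity.
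\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the initial-boundary value problem
\begin{align}\label{nls}
&iu_t+u_{xx}+\lambda|u|^2u=0,\qquad x\in\R^+,\ t\in\R^+,\\
&u(x,0)=g(x),\qquad u(0,t)=h(t),\nonumber
\end{align}
with $\lambda=\pm1$ and $(g,h)\in H^s(\R^+)\times H^{\frac{2s+1}4}(\R^+)$, $s\geq0$. The data obey the compatibility conditions of Definition~\ref{def:comp}. These are void for $s<\frac12$, and they reduce to $g(0)=h(0)$ for $\frac12<s<\frac52$.

The problem describes a wave train driven from one end of a focusing ($\lambda=1$) or defocusing ($\lambda=-1$) medium. Let $W(g,h)$ be the solution of the linear problem with the same data. We ask how much smoother than $u$ the \emph{nonlinear part}
$$
w=u-W(g,h)
$$
is, and how its norm behaves for large times.

Let us recall what is known. Local wellposedness of \eqref{nls} down to $L^2$ is due to Holmer \cite{H}, who adapted the method of Colliander and Kenig \cite{CK}, and to Bona, Sun and Zhang \cite{BSZ}. Erdo\u gan and Tzirakis \cite{ET} proved that $w\in C^0_tH^{s+a}_x$ for
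\begin{equation}\label{eq:old}
0<s<\tfrac52,\quad s\neq\tfrac12,\tfrac32,\qquad a<\min(2s,\tfrac12,\tfrac52-s).
\end{equation}
To our knowledge this range has not been enlarged. The same ceiling of half a derivative appears in recent work on the generalized KdV equation on half lines \cite{CR}. More is known without a boundary, where the subject goes back to \cite{LS,B}. For the cubic equation on $\R$, Bona, Ponce, Saut and Sparber \cite{BPSS} obtained a full derivative for $s>\frac12$, and Correia and Silva \cite{CS} obtained every $a<\min(2s,1)$; see also \cite{EGT}.

Our main result gives the exact range on the half line.

\begin{theorem}\label{thm:smooth}
Fix $s,a\geq0$. If
\begin{equation}\label{eq:range}
a\leq\min(2s,1)\qquad\text{and}\qquad s+a<\tfrac52,
\end{equation}
then for all data compatible of order $s$, and on every interval $[0,T]$ on which the solution exists,
$$
u-W(g,h)\in C^0_tH^{s+a}_x([0,T]\times\R^+).
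$$
If \eqref{eq:range} fails, there are data compatible of order $s$ for which this conclusion is false for every $T>0$.
\end{theorem}

The endpoint gains and the exponents $s=\frac12,\frac32$ are included. The second restriction in \eqref{eq:range} has no counterpart on the line. It is caused by the corner $x=t=0$, whose effect can be subtracted. Let $h_g$ be the polynomial defined in \eqref{eq:hg}. It depends only on finitely many derivatives of $g$ at $0$. It is zero for $s<\frac32$, and $h_g(t)=i\lambda|g(0)|^2g(0)\,t$ for $\frac32\leq s<\frac72$.

\begin{theorem}\label{thm:corner}
Fix any $s>\frac12$, and let $u$ be a solution on $[0,T]$ with data compatible of order $s$. Then $u\in C^0_tH^s_x$ and
$$
u-W(g,h-h_g)\in C^0_tH^{s+1}_x([0,T]\times\R^+).
$$
If $h_g\not\equiv0$ and $j$ is the order of its zero at $t=0$, then for each $t\in(0,T]$ we have $w(t)\in H^\sigma(\R^+)$ if and only if $\sigma<2j+\frac12$.
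\end{theorem}

Thus, even for smooth data, $w(t)\notin H^{5/2}$ for $t>0$ whenever $g(0)\neq0$. Our last result concerns large times.

\begin{theorem}\label{thm:growth}
Let $1\leq s<\frac32$, $g\in H^s(\R^+)$, $h\in H^1(\R^+)$ and $g(0)=h(0)$. For both signs of $\lambda$ the solution is global, and
\begin{equation}\label{eq:growth}
\|u(t)\|_{H^s(\R^+)}\les1,\qquad \|w(t)\|_{H^{s+a}(\R^+)}\les\la t\ra^{\frac a{4s}},\quad 0\leq a\leq1.
\end{equation}
The rate is optimal: if $0<a\leq1$ and $0<\vartheta(t)=o(t^{\frac a{4s}})$, there are such data, with $h=0$, for which $\limsup_{t\to\infty}\|w(t)\|_{H^{s+a}}/\vartheta(t)=\infty$.

For $\frac32\leq s<\frac52$ and compatible data in $H^s(\R^+)\times H^{\frac{2s+1}4}(\R^+)$, we have $\|u(t)\|_{H^s(\R^+)}\les\la t\ra^{\frac{2s-3}{12}+\epsilon}$ for every $\epsilon>0$.
\end{theorem}

For $s>1$, the bounds on $\|u\|_{H^s}$ in \cite{ET} range from $\la t\ra$ to $\la t\ra^{57}$ in the defocusing case, and they are exponential in the focusing case. We do not claim that our bound for $s\geq\frac32$ is optimal. For the long time behavior with smooth decaying data, see \cite{AK,ACK}.

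We do not use $X^{s,b}$ spaces. For $s\leq\frac12$ we use bilinear $L^2$ estimates and integrate by parts against an odd free wave. For $s>\frac12$ we combine Kato smoothing with a maximal function estimate, as is done on the line in \cite{LS,BPSS}, but we count derivatives in time, since these respect the boundary condition. For large times we use a bilinear virial identity of the type in \cite{PV,IT}, on the frequency dependent time scale of \cite{KT1}, and an induction on frequency in the manner of \cite{Do}. The uniform $H^s$ bound comes from the Riccati form of the Zakharov--Shabat system \cite{ZS}. On the line that system yields conserved quantities at fractional regularity \cite{KT2,KVZ}. Here we choose the spectral parameter so that the boundary flux is dissipative.

The paper is organized as follows. Section~\ref{sec:defin} defines solutions and compatibility. Section~\ref{sec:apriori} contains the linear and nonlinear estimates. Theorems~\ref{thm:smooth} and~\ref{thm:corner} are proved in Section~\ref{sec:local}, and Theorem~\ref{thm:growth} in Section~\ref{sec:global}. The uniform Sobolev bounds are in the Appendix.

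\subsection{Notation}
We write $F(u)=|u|^2u$, $\la x\ra=\sqrt{1+x^2}$, $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$ and $W_\R(t)=e^{it\partial_x^2}$. The odd and even extensions of a function on $\R^+$ are $f_{odd}$ and $f_{even}$. Sobolev spaces on intervals are defined by restriction.

The letters $K,M,N$ denote dyadic numbers $\geq1$, and $(c_N)$ is a nonnegative $\ell^2$ sequence. The operator $P_{\leq L}=1-P_{>L}$ has symbol $\chi(\xi/L)$, where $\chi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put $P_1=P_{\leq1}$, $P_N=P_{\leq N}-P_{\leq N/2}$ and $\widetilde P_N=P_{N/2}+P_N+P_{2N}$.

For $f$ on $\R^+$ let $\K(N,f)=\inf\{\|f^0\|_{L^2}+N^{-1}\|f^1\|_{H^1}:f=f^0+f^1\}$. We use the following standard facts, the second and third on any interval:
\begin{align}
\label{eq:K}&\textstyle\sum_NN^{2s}\K(N,f)^2\approx\|f\|_{H^s(\R^+)}^2,\qquad 0<s<1,\\
\label{eq:J}&\textstyle\|\sum_Nf_N\|_{H^s}^2\les\sum_NN^{2s}\big(\|f_N\|_{L^2}+N^{-k}\|f_N\|_{H^k}\big)^2,\quad 0<s<k,\\
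\label{eq:moser}&\|F(f)\|_{H^s}\les\|f\|_{L^\infty}^2\|f\|_{H^s},\qquad s\geq0,\\
\label{eq:hardy}&\textstyle\int_0^\infty|f(x)|^2\frac{dx}x\les\|f_{odd}\|_{H^{1/2}(\R)}^2.
\end{align}

\section{Notion of a solution}\label{sec:defin}

We first list the estimates for the free group that we need; see \cite{KPV1,KPV2,B,T} and \cite[Lemma~3.1]{ET}:
\begin{align}
\label{eq:str}&\|W_\R\varphi\|_{L^\infty_tL^2_x\cap L^4_tL^\infty_x}\les\|\varphi\|_{L^2},\\
\label{eq:kato}&\|W_\R P_N\varphi\|_{L^\infty_xL^2_t}\les N^{-1/2}\|P_N\varphi\|_{L^2},\quad N\geq2,\\
\label{eq:kato2}&\|W_\R\varphi\|_{L^\infty_xH_t^{(2s+1)/4}(0,T)}\les_T\|\varphi\|_{H^s},\quad s\geq0,\\
\label{eq:bil}&\|W_\R P_K\varphi\cdot W_\R P_M\phi\|_{L^2_{x,t}}\les M^{-1/2}\|P_K\varphi\|_{L^2}\|P_M\phi\|_{L^2},\quad K\leq\tfrac M8,\\
\label{eq:max}&\|W_\R\varphi\|_{L^2_xL^\infty_t(0,T)}\les_T\|\varphi\|_{H^s},\quad s>\tfrac12.
\end{align}
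The Christ--Kiselev lemma \cite{ChK} states that an integral operator bounded from $L^p_t$ to $L^q_t$, $p<q$, stays bounded when its kernel is restricted to $t'<t$. This holds for functions with values in Banach spaces.

The odd extension $U$ of $W(g,h)$ solves $iU_t+U_{xx}=2h(t)\delta'(x)$, so that
\begin{equation}\label{eq:sine}
\widehat U(\xi,t)=e^{-it\xi^2}\widehat{g_{odd}}(\xi)+2\xi\int_0^te^{-i(t-t')\xi^2}h(t')\,dt'.
\end{equation}
There is a second formula, due to \cite{BSZ}; see also \cite[Section~2]{ET}. Put
$$
Z\psi(x,t)=\int_0^\infty e^{i\beta^2t-\beta x}\psi(\beta)\,d\beta,\qquad x>0.
$$
If $k\in H^{\frac{2s+1}4}(\R)$ vanishes for $t<0$, then for $x,t>0$
\begin{equation}\label{eq:bsz}
W(0,k)=W_\R\phi+Z\psi,\qquad\|\phi\|_{H^s}+\|\la\beta\ra^s\psi\|_{L^2}\les\|k\|_{H^{(2s+1)/4}},
\end{equation}
where $\widehat\phi(\beta)=2\beta\widehat k(-\beta^2)\1_{\beta>0}$ and $\psi(\beta)=\beta\widehat k(\beta^2)/\pi$.

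Formally, the equation gives $\partial_t^ju(\cdot,0)=g_j$, where
$$
g_0=g,\qquad g_{j+1}=ig_j''+i\lambda\sum_{k+l+m=j}\frac{j!}{k!\,l!\,m!}\,g_k\overline{g_l}g_m.
$$

\begin{definition}\label{def:comp}
A pair $g\in H^s(\R^+)$, $h\in H^{\frac{2s+1}4}_{loc}([0,\infty))$ is compatible of order $s$ if, for integers $j\geq0$,
\begin{align*}
&h^{(j)}(0)=g_j(0)&&\text{when }2j+\tfrac12<s,\\
&\textstyle\int_0^1|h^{(j)}(x^2)-g_j(x)|^2\frac{dx}x<\infty&&\text{when }2j+\tfrac12=s.
\end{align*}
It is linearly compatible of order $s$ if this holds with $i^jg^{(2j)}$ in place of $g_j$.
\end{definition}

The integral condition is of Lions--Magenes type \cite{LM}; compare \cite{Au}. By H\"older continuity, compatibility of one order implies that of all lower orders.

Let $\Gamma_j=g_j-i^jg^{(2j)}$, so that $\Gamma_0=0$ and $\Gamma_1=i\lambda F(g)$. By induction, $\Gamma_j$ is a polynomial in the derivatives of $g$ and $\bar g$ of order at most $2j-2$. This polynomial defines an element of $H^{3/2}(\R^+)$ whenever $2j+\frac12\leq s+1$. We set
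\begin{equation}\label{eq:hg}
h_g(t)=\sum_{1\leq j\leq(2s+1)/4}\Gamma_j(0)\,\frac{t^j}{j!}.
\end{equation}
Then $(g,h)$ is compatible of order $s$ exactly when $(g,h-h_g)$ is linearly compatible of order $s$.

\begin{lemma}\label{lem:rep}
Let $(g,h)$ be linearly compatible of order $s\geq0$, and let $T<\infty$. Then $W(g,h)=W_\R\phi+Z\psi$ on $\R^+\times[0,T]$, for some $\phi\in H^s(\R)$ and some $\psi$ with $\la\beta\ra^s\psi\in L^2$.
\end{lemma}
\begin{proof}
Let $g_e\in H^s(\R)$ extend $g$, and let $p(t)=W_\R g_e(0,t)$. Then $W(g,h)=W_\R g_e+W(0,k)$, where $k=h-p$ is locally in $H^{\frac{2s+1}4}$ by \eqref{eq:kato2}. We may cut $k$ off after time $T$. By \eqref{eq:bsz} it suffices to show that extension by zero preserves the regularity of $k$. By \cite[Chapter~1, \S11], this holds if $k^{(j)}(0)=0$ for $2j+\frac12<s$, and $\int_0^1|k^{(j)}|^2\frac{dt}t<\infty$ for $2j+\frac12=s$.

We have $p^{(j)}(t)=W_\R\varphi(0,t)$ with $\varphi=i^jg_e^{(2j)}$, which gives the first condition. For the second, let $c_M=M^{1/2}\|P_M\varphi\|_{L^2}$, and consider the norm of $p^{(j)}(x^2)-\varphi(x)$ in $L^2([\frac1{2N},\frac1N],\frac{dx}x)$. For $M\leq N$, the piece $P_M\varphi$ contributes $O(c_MM/N)$ by the mean value theorem and Bernstein's inequality. For $M>N$ it contributes $O(c_M(N/M)^{1/2})$ by \eqref{eq:kato}. After summation in $M$ these bounds are square summable in $N$. Together with compatibility, this gives the second condition.
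\end{proof}

For $G$ defined on $\R^+\times[0,T]$, let
$$
\D G(t)=\int_0^tW_\R(t-t')G_{odd}(t')\,dt'.
$$

\begin{definition}
A solution of \eqref{nls} on $[0,T]$ is a function $u\in C^0_tL^2_x\cap L^4_tL^\infty_x$ such that $u=W(g,h)+i\lambda\D F(u)$ on $\R^+\times[0,T]$.
\end{definition}

For $(g,h)\in L^2\times H^{1/4}$, the function $W(g,h)$ lies in this space by Lemma~\ref{lem:rep} and Lemma~\ref{lem:Z} below. Also $\|F(u)\|_{L^1_tL^2_x}\leq T^{1/2}\|u\|^2_{L^4_tL^\infty_x}\|u\|_{L^\infty_tL^2_x}$. The usual contraction argument \cite{H,BSZ} therefore gives a unique solution. It depends continuously on the data in $L^2\times H^{1/4}$, and it continues as long as $\|u(t)\|_{L^2}$ stays bounded. The solutions in \cite{ET}, restricted to $\R^+$, are solutions in this sense. We identify $w$ with its odd extension $i\lambda\D F(u)$.

\section{A priori estimates}\label{sec:apriori}
In this section and the next, $T$ is fixed and constants may depend on it. On $\R^+\times[0,T]$ we define
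$$
Y^s=C^0_tH^s_x\cap H^{\frac s2}_tL^2_x\cap L^\infty_xH^{\frac{2s+1}4}_t.
$$

\subsection{Estimates for linear terms}

\begin{lemma}\label{lem:Z}
We have $\|Z\psi\|_{L^2_xL^\infty_t}+\|Z\psi\|_{L^4_tL^\infty_x}\les\|\psi\|_{L^2}$. If $\psi$ is supported in $[M/2,M]$, then $\|Z\psi\|_{L^2_tL^\infty_x}\les M^{-1/2}\|\psi\|_{L^2}$.

If $(g,h)$ is linearly compatible of order $s$, then $W(g,h)\in Y^s$. If moreover $s>\frac12$, then $W(g,h)\in L^2_xL^\infty_t$.
\end{lemma}
\begin{proof}
The function $\sup_t|Z\psi|$ is at most the Laplace transform of $|\psi|$, and this transform is bounded on $L^2(\R^+)$. For fixed $t$, $Z\psi(x,t)$ is a Poisson average of $y\mapsto\int_0^\infty e^{i\beta^2t+i\beta y}\psi\,d\beta$, so \eqref{eq:str} gives the $L^4_tL^\infty_x$ bound. If $\psi$ is supported in $[M/2,M]$, Plancherel's theorem in $t$ gives
$$
\|Z\psi\|_{L^2_tL^\infty_x}\leq\int_0^\infty\|\partial_xZ\psi\|_{L^2_t}\,dx\les\int_0^\infty M^{\frac12}e^{-Mx/2}\|\psi\|_{L^2}\,dx\les M^{-\frac12}\|\psi\|_{L^2}.
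$$
For the last two claims we use Lemma~\ref{lem:rep}. The term $W_\R\phi$ is covered by \eqref{eq:kato2} and \eqref{eq:max}. Since $\partial_xZ\psi=-Z(\beta\psi)$ and $\partial_tZ\psi=iZ(\beta^2\psi)$, interpolation puts $Z\psi$ in the first two spaces defining $Y^s$. The third follows from Plancherel's theorem for $\beta>1$, while the part $\beta\leq1$ has bounded derivatives of all orders.
\end{proof}

For $f$ on $\R\times[0,T]$ put
$$
\|f\|_*=\|f(0)\|_{L^2}+\|if_t+f_{xx}\|_{L^{4/3}_t(L^1_x+L^2_x)}.
$$
By the Strichartz estimates this controls the norm of $f$ in $C^0_tL^2_x\cap L^4_tL^\infty_x$.

\begin{lemma}\label{lem:duh}
Let $0<s<1$, and let $G$ vanish for $t$ outside an interval $I\subset[0,T]$. Then
$$
\sum_NN^{2s}\|P_N\D G\|_*^2\les|I|^{1/2}\|G\|_{L^2_tH^s_x(\R^+)}^2.
$$
\end{lemma}
\begin{proof}
For $f\in H^1(\R^+)$ we have $\partial_xf_{odd}=(f')_{even}+2f(0)\delta$, and hence $\|P_Nf_{odd}\|_{L^1+L^2}\les N^{-1}\|f\|_{H^1}$. Therefore $\|P_NG_{odd}(t)\|_{L^1+L^2}\les\K(N,G(t))$. Now use H\"older's inequality in $t$ and \eqref{eq:K}.
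\end{proof}

An \emph{$M$-wave of size $A$} is a function $P_Mf+Z\psi$ on $\R^+\times[0,T]$, where $\psi$ is supported in $[M/2,M]$ (in $[0,1]$ if $M=1$) and $\|P_Mf\|_*+\|\psi\|_{L^2}\leq A$. Its $x$ derivative is an $M$-wave of size $O(MA)$.

\begin{lemma}\label{lem:bil}
Let $v_K$ and $v_M$ be a $K$-wave and an $M$-wave of size $1$. Then $\|v_Kv_M\|_{L^2_{x,t}}\les1$. If $K\leq M/8$, then $\|v_Kv_M\|_{L^2_{x,t}}\les M^{-1/2}$.
\end{lemma}
\begin{proof}
For the first bound, put one factor in $L^\infty_tL^2_x$ and the other in $L^4_tL^\infty_x$. For the second, write $v_K=f_K+z_K$ and $v_M=f_M+z_M$ as in the definition. Since $\frac43<2$, the dual of \eqref{eq:str} and the Christ--Kiselev lemma extend \eqref{eq:kato}, at each fixed $x$, to $f_M$. Applied to each factor in turn, they also extend \eqref{eq:bil} to $f_Kf_M$. The remaining terms are at most
$$
\|z_K\|_{L^2_xL^\infty_t}\|f_M\|_{L^\infty_xL^2_t}+\|v_K\|_{L^\infty_tL^2_x}\|z_M\|_{L^2_tL^\infty_x}\les M^{-1/2}.\qedhere
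$$
\end{proof}

The next proposition produces a full derivative, at the cost of changing the initial value.

\begin{proposition}\label{prop:forced}
Let $r>0$, and let
\begin{equation}\label{eq:G}
G\in L^2_tH^r_x\cap H^{\frac r2}_tL^2_x\cap L^1_xH^{\frac{2r+1}4}_t\quad\text{on }\R^+\times[0,T].
\end{equation}
Then there is $y\in Y^{r+1}$ with $y=W(y(0),0)+\D G$. Moreover, if $2j+\frac12\leq r+1$ and $\theta=\min(1,r+1-2j)$, then $(\partial_t^jy)_{odd}\in C^0_tH^\theta_x(\R)$.
\end{proposition}
\begin{proof}
By higher order reflections, extend $G$ to $\R^2$ with compact support in $t$ and with the three norms finite. Let $y=\int_{-\infty}^tW_\R(t-t')(G|_{x>0})_{odd}\,dt'$, which satisfies the required identity. Put $v=e^{-t}y$, $f=e^{-t}G$ and $L=\partial_t+1-i\partial_x^2$. Then $v\in L^2_{x,t}$, and $Lv=f$ for $x>0$ with zero boundary value.

Let $v_N,f_N$ be the Littlewood--Paley pieces \emph{in time}, at frequencies $\la\tau\ra\approx N^2$. By Minkowski's inequality,
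$$
\|f_N\|_{L^2_{x,t}}\leq c_NN^{-r},\qquad\|f_N\|_{L^1_xL^2_t}\leq c_NN^{-r-\frac12}.
$$
At time frequency $\tau$, the inverse of $L$ on $\R^+$ has the kernel
$$
\frac{e^{-\mu|x-x'|}-e^{-\mu(x+x')}}{2i\mu},\qquad\mu^2=\tau-i,\quad\Re\mu>0,
$$
which is $O(\la\tau\ra^{-1/2})$. Hence $\|v_N\|_{L^\infty_xL^2_t}\les c_NN^{-r-\frac32}$. The function $v_N$ is smooth in $t$ with values in $H^2\cap H^1_0$, so the energy identity gives
$$
\|v_N\|_{L^\infty_tL^2_x}^2+\|v_N\|_{L^2_{x,t}}^2\les\|f_N\|_{L^1_xL^2_t}\|v_N\|_{L^\infty_xL^2_t}\les c_N^2N^{-2r-2}.
$$
This places $y$ in the last two spaces defining $Y^{r+1}$.

For the spatial regularity, define $e_N=L^{-1}P_{>CN}f_N$ on $\R^2$. If $C$ is large, the symbol of $L$ has size $\xi^2+\la\tau\ra$ on the relevant set. Therefore
$$
\textstyle\sum_Ne_N\in L^2_tH^{r+2}_x\cap H^{\frac{r+2}2}_tL^2_x\subset C^0_tH^{r+1}_x.
$$
By Bernstein's inequality in time, $\|f_N\|_{L^\infty_tL^2_x}\les c_NN^{1-r}$ and $\|e_N\|_{L^\infty_tL^2_x}\les c_NN^{-r-1}$. On $\R^+$ we have $L(v_N-e_N)=P_{\leq CN}f_N$, and each $\partial_t$ costs $N^2$. Induction on $k$ gives
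$$
\|v_N-e_N\|_{L^\infty_tH^{2k}_x(\R^+)}\les_kc_NN^{2k-r-1}.
$$
By \eqref{eq:J}, the series $\sum(v_N-e_N)$ converges in $C^0_tH^{r+1}_x$. Thus $y\in Y^{r+1}$.

Finally, the equation $Lv_N=f_N$ shows that the odd extension of $\partial_t^jv_N$ is $O(c_NN^{-\theta})$ in $L^\infty_tL^2_x$ and $O(c_NN^{2-\theta})$ in $L^\infty_tH^2_x(\R)$. The last claim follows from \eqref{eq:J}.
\end{proof}

\subsection{Estimates for the nonlinear term}

\begin{proposition}\label{prop:low}
Let $0<s\leq\frac12$ and $u=\sum_Mu_M$, where $u_M$ is an $M$-wave of size $c_MM^{-s}$. Then $\D F(u)\in C^0_tH^{3s}_x(\R)$.
\end{proposition}
\begin{proof}
Since $\D F(u)\in C^0_tL^2_x$, it suffices to show that the series $\sum_{N\geq2}N^{6s}\|P_N\D F(u)(t)\|_{L^2}^2$ converges uniformly in $t$. By duality,
$$
\|P_N\D F(u)(t)\|_{L^2}=2\sup_v\Big|\int_0^t\!\!\int_0^\infty F(u)\bar v\,dx\,dt'\Big|,
$$
where $v=W_\R P_N\varphi$ with $\varphi$ odd and $\|\varphi\|_{L^2}=1$.

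Let $\Omega_M=\sum_{k=0}^2M^{-k}|\partial_x^ku_M|$ and $\Omega=\sum_M\Omega_M$. By Lemma~\ref{lem:bil}, every $M$-wave $v_M$ of size $1$ satisfies
$$
\|\Omega v_M\|_{L^2_{x,t}}\les M^{-\frac12}\sum_{K\leq M/8}K^{-s}+\sum_{K>M/8}K^{-s}\les M^{-s}.
$$
Consequently
\begin{equation}\label{eq:quad}
\iint\Omega^2\,\Omega_M|v_N|\les c_MM^{-2s}N^{-s}
\end{equation}
for every $N$-wave $v_N$ of size $1$. With $u_{\leq N}=\sum_{M\leq N}u_M$ we have
$$
|F(u)-F(u_{\leq N})|\les\Omega^2\sum_{M>N}\Omega_M,\qquad|\partial_x^2F(u_{\leq N})|\les\Omega^2\sum_{M\leq N}M^2\Omega_M.
$$
Write $v=\zeta_{xx}$, where $\zeta$ is an odd free wave of size $O(N^{-2})$. Put $k_N(t)=F(u_{\leq N}(0,t))$. Since $\zeta(0,t)=0$,
$$
\int_0^\infty F(u_{\leq N})\bar v\,dx=\int_0^\infty\partial_x^2F(u_{\leq N})\,\bar\zeta\,dx-k_N(t)\,\overline{\zeta_x(0,t)}.
$$
By \eqref{eq:quad}, all terms other than the boundary term contribute at most a constant times
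$$
N^{-3s}\Big(\sum_{M>N}(N/M)^{2s}c_M+\sum_{M\leq N}(M/N)^{2-2s}c_M\Big),
$$
and the bracket is square summable.

By \eqref{eq:kato}, $\|\zeta_x(0,\cdot)\|_{L^2(\R)}\les N^{-3/2}$. Its time frequencies lie in $[-4N^2,-N^2/4]$. If $Q_N$ is the Fourier projection to this interval, the boundary term contributes $O(N^{-3/2}\|Q_N(\1_{[0,t]}k_N)\|_{L^2})$. Also
$$
\|u_M\|_{L^6_tL^\infty_x}\leq\|u_M\|_{L^4_tL^\infty_x}^{2/3}\|u_M\|_{L^\infty_{x,t}}^{1/3}\les M^{\frac16-s}.
$$
If $s<\frac12$, then $N^{3s-\frac32}\|k_N\|_{L^2}\les N^{\max(-1,3s-\frac32)+\epsilon}$ for all $\epsilon>0$, which suffices. If $s=\frac12$, there is $k\in L^2(0,T)$ with $\|k_N-k\|_{L^2}\les N^{-1/3}$. The series $\sum_N\|Q_N(\1_{[0,t]}k)\|_{L^2}^2$ converges by Plancherel's theorem. It converges uniformly in $t$ because the functions $\1_{[0,t]}k$ form a compact subset of $L^2$.
\end{proof}

\begin{proposition}\label{prop:high}
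If $r>0$ and $u\in Y^r\cap L^\infty_{x,t}\cap L^2_xL^\infty_t$, then $G=F(u)$ satisfies \eqref{eq:G}.
\end{proposition}
\begin{proof}
Apply \eqref{eq:moser} in $x$ for fixed $t$, and in $t$ for fixed $x$. This bounds the first two norms by $\|u\|_{L^\infty}^2\|u\|_{Y^r}$. It bounds the third by $\|u\|^2_{L^2_xL^\infty_t}\|u\|_{L^\infty_xH_t^{(2r+1)/4}}$.
\end{proof}

\section{Local theory: The proofs of Theorems~\ref{thm:smooth} and~\ref{thm:corner}}\label{sec:local}

\begin{proof}[Proof of the smoothing in Theorem~\ref{thm:smooth} for $s\leq\frac12$]
There is nothing to prove for $s=0$. For $0<s\leq\frac12$, we first check that $u\in L^\infty_tH^s_x$ on all of $[0,T]$. Suppose this is known up to time $t_0\geq0$, and let $I=[t_0,t_0+\tau]\cap[0,T]$. On $I$, $u$ is the fixed point of
$$
v\mapsto\ell+i\lambda\D(\1_IF(v)),\qquad\ell=W(g,h)+i\lambda\D(\1_{[0,t_0]}F(u)).
$$
By \eqref{eq:moser}, $\|F(v)\|_{L^2_tH^s_x}\les\|v\|^2_{L^4_tL^\infty_x}\|v\|_{L^\infty_tH^s_x}$. Hence $\ell\in L^\infty_tH^s_x$ by Lemmas~\ref{lem:Z} and~\ref{lem:duh}. The norm of $\ell$ in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ is bounded independently of $t_0$. So, for a small $\tau$ independent of $t_0$, the Picard iterates $v_n$ are uniformly bounded in that space and converge to $u$. By Lemma~\ref{lem:duh} they also satisfy
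$$
\|v_{n+1}\|_{L^\infty_IH^s_x}\leq\|\ell\|_{L^\infty_IH^s_x}+\tfrac12\|v_n\|_{L^\infty_IH^s_x}.
$$
Thus $u\in L^\infty_IH^s_x$, and finitely many steps cover $[0,T]$.

Now $F(u)\in L^2_tH^s_x$. By Lemmas~\ref{lem:rep} and~\ref{lem:duh}, $u$ is a sum of $M$-waves of size $c_MM^{-s}$. Proposition~\ref{prop:low} gives $w\in C^0_tH^{3s}_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The data are compatible of order $\frac12$, so $w\in C^0_tH^{3/2}_x(\R)$. The equation gives $w_t\in L^2_tH^{-1/2}_x$. By interpolation and the trace theorem,
$$
w\in L^2_tH^{3/2}_x\cap H^{3/4}_tL^2_x\subset L^2_xL^\infty_t\cap L^\infty_xH^{1/2}_t.
$$
The data are also linearly compatible of order $\min(s,1)$. Lemma~\ref{lem:Z} therefore yields $u\in Y^{1/2}\cap L^\infty_{x,t}\cap L^2_xL^\infty_t$. We claim that for $\frac12\leq r\leq s$,
\begin{equation}\label{eq:boot}
u\in Y^r\quad\Longrightarrow\quad u-W(g,h-h_g)\in Y^{r+1}.
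\end{equation}
Since $W(g,h-h_g)\in Y^s$, finitely many applications of \eqref{eq:boot} give $u\in Y^s$. One more application gives the first part of the theorem.

To prove \eqref{eq:boot}, apply Propositions~\ref{prop:high} and~\ref{prop:forced} to $G=i\lambda F(u)$. With $y_0=y(0)$ we obtain
$$
u-W(g,h-h_g)=y-W(y_0,-h_g),\qquad y\in Y^{r+1}.
$$
By Lemma~\ref{lem:Z} it remains to show that $(y_0,-h_g)$ is linearly compatible of order $r+1$. Let $2j+\frac12\leq r+1$. For $k<j$ we have $r-2k\geq\frac32$, so the equation shows that $\partial_t^ku\in C^0_tH^{r-2k}_x$ with initial value $g_k$. From $y_t=iy_{xx}+G$ and the recursion for $g_j$, we get on $\R^+$
$$
\partial_t^jy|_{t=0}-i^jy_0^{(2j)}=\sum_{k<j}(i\partial_x^2)^{j-1-k}\partial_t^kG|_{t=0}=\Gamma_j.
$$
If $2j+\frac12<r+1$, the last part of Proposition~\ref{prop:forced} shows that $\partial_t^jy$ vanishes at $x=0$. Hence $i^jy_0^{(2j)}(0)=-\Gamma_j(0)=-h_g^{(j)}(0)$. If $2j+\frac12=r+1$, the integral condition follows from the same proposition, \eqref{eq:hardy}, and the H\"older continuity of $\Gamma_j$. This proves \eqref{eq:boot}.

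Suppose now that $h_g$ has a zero of order $j$ at $0$. Then $j\geq1$ and $2j+\frac12\leq s+1$. We have shown that $w+W(0,h_g)\in C^0_tH^{s+1}_x$. For $\sigma<2j+\frac12$ the pair $(0,h_g)$ is linearly compatible of order $\sigma$, so
\begin{equation}\label{eq:below}
w\in C^0_tH^\sigma_x,\qquad\sigma<2j+\tfrac12.
\end{equation}
For the converse, fix $t>0$. Integrating by parts in \eqref{eq:sine}, we see that the odd extension of $W(0,h_g)(t)$ has Fourier transform
$$
2\xi\sum_{k\geq0}(-1)^k\,\frac{h_g^{(k)}(t)-e^{-it\xi^2}h_g^{(k)}(0)}{(i\xi^2)^{k+1}}.
$$
We may insert the factor $1-\chi(\xi)$, since low frequencies are smooth. The inverse transform of $(1-\chi)\xi^{-2k-1}$ is Schwartz away from $0$, and near $0$ it equals $c\,x^{2k}\sgn x$ plus a smooth function. So the nonoscillating terms lie in every $H^\sigma(\R^+)$.

The oscillating terms define an odd function $\Theta$ with $|\widehat\Theta(\xi)|\approx|\xi|^{-2j-1}$ at infinity. Thus $\Theta\notin H^{2j+\frac12}(\R)$. By nonstationary phase, $\Theta\in C^\infty(\R)$. As $\Theta$ is odd and smooth near $0$, its restriction to $\R^+$ cannot belong to $H^{2j+\frac12}$ either.
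\end{proof}

Theorem~\ref{thm:corner} and \eqref{eq:below} give the smoothing in Theorem~\ref{thm:smooth} for $s>\frac12$. They also show that $s+a<\frac52$ is necessary: take smooth compactly supported data, compatible of order $\max(s,2)$, with $g(0)\neq0$.

\subsection{Necessity of $a\leq\min(2s,1)$}\label{sec:sharp}
For $f\in L^2(\R)$, let $u_f$ be the global solution of the equation on the line \cite{Ts}, and put $\N_tf=u_f(t)-W_\R(t)f$. Let $H^s_{odd}$ be the space of odd functions in $H^s(\R)$. If $g\in H^s_{odd}$, then each $g_j$ is odd, so $(g|_{\R^+},0)$ is compatible of order $s$ by \eqref{eq:hardy}. For these data $w(t)=\N_tg$.

\begin{lemma}\label{lem:baire}
Let $\sigma\geq0$, and let $\vartheta$ be a positive function on an interval $J\subset[0,\infty)$. The set
$$
\{g\in H^s_{odd}:\|\N_tg\|_{H^\sigma(\R^+)}\leq\vartheta(t)\text{ for all }t\in J\}
$$
is closed. If it has an interior point, then $\|\N_tf\|_{H^\sigma(\R)}\leq\vartheta(t)$ for all $t\in J$ and all $f$ in a neighborhood of $0$ in $H^s(\R)$.
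\end{lemma}
\begin{proof}
Closedness follows from the $L^2$ continuity of the flow and weak compactness. Let $g$ be an interior point. For small $f$, the set contains $g^y=g+f(\cdot-y)-f(-\cdot-y)$ for every $y$. Consider $u_g+u_f(\cdot-y)-u_f(-\cdot-y)$ on a bounded time interval. Each summand lies in $L^3_tL^6_x$, so this function solves the equation up to an error tending to $0$ in $L^1_tL^2_x$ as $y\to\infty$. By the Strichartz estimates its distance from $u_{g^y}$ tends to $0$ in $C^0_tL^2_x$. Hence $(\N_tg^y)(\cdot+y)\to\N_tf$ weakly in $L^2$, and the bound passes to the limit.
\end{proof}

Let $\sigma=s+a>\min(3s,s+1)$. Suppose that, for every $g\in H^s_{odd}$, the nonlinear part is bounded in $H^\sigma(\R^+)$ on some interval $[0,T]$. By Baire's theorem and Lemma~\ref{lem:baire}, there is $n\geq4$ such that $\|\N_tf\|_{H^\sigma(\R)}\leq n$ for $t\leq1/n$ and all small $f\in H^s(\R)$.

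Let $\|f\|_{H^s}\les1$ and $t\leq1/n$. For small real $\eta$, Picard iteration gives $\N_t(\eta f)=\sum_{k\geq3}\eta^kA_k(t)$ with $\|A_k(t)\|_{L^2}\leq C^k$. Let $\Pi$ be the Fourier projection to $[N,N+1]$, and fix $m\geq3$. For large $N$, the polynomial $\sum_{k\leq m}\eta^k\Pi A_k(t)$ is $O(N^{-\sigma})$ in $L^2$ on the interval $|\eta|\leq N^{-\sigma/(m+1)}$. All norms on polynomials of degree at most $m$ are equivalent, so
\begin{equation}\label{eq:A3}
\|\Pi A_3(t)\|_{L^2}\les_mN^{-\sigma+\frac{3\sigma}{m+1}}.
\end{equation}
On the other hand, $|\widehat{A_3}(\xi,t)|$ is a constant multiple of
$$
\Big|\int_0^t\!\!\iint e^{2it'(\xi-\xi_1)(\xi-\xi_3)}\widehat f(\xi_1)\overline{\widehat f(\xi_1+\xi_3-\xi)}\widehat f(\xi_3)\,d\xi_1d\xi_3dt'\Big|.
$$
We make two choices. In both, the phase is at most $1$ in absolute value for $\xi\in[N,N+1]$, so there is no cancellation.

For $\widehat f=N^{-s}\1_{[N,N+1]}$ and $t=\frac1n$, we get $\|\Pi A_3\|_{L^2}\gtrsim N^{-3s}$.

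For $\widehat f=\1_{[0,1]}+N^{-s}\1_{[N,N+1]}$ and $t=\frac1{4N}$, we get $\|\Pi A_3\|_{L^2}\gtrsim N^{-s-1}$.

If $m$ is large, one of these contradicts \eqref{eq:A3}. This completes the proof of Theorem~\ref{thm:smooth}.

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:global}

We begin with the linear bound
\begin{equation}\label{eq:Wunif}
\sup_{t\geq0}\|W(g,h)\|_{H^s(\R^+)}\les\|g\|_{H^s}+\|h\|_{H^{(2s+1)/4}},\qquad1\leq s<\tfrac52,
\end{equation}
for $g(0)=h(0)$. Let $g_*$ be $g(0)$ times a fixed Schwartz function that equals $1$ at $0$ and has Fourier support in $[1,2]$. Then $p_*(t)=W_\R g_*(0,t)$ is Schwartz, and
$$
W(g,h)=W_\R\big[(g-g_*)_{odd}+g_*\big]+W(0,h-p_*).
$$
Both $g-g_*$ and $h-p_*$ vanish at $0$. So the odd extension of the first lies in $H^s(\R)$, and \eqref{eq:bsz} applies to the second. This proves \eqref{eq:Wunif}.

The last statement of the theorem follows from \eqref{eq:Wunif} and from \eqref{eq:growth}, used at a regularity $r<\frac32$ close to $\frac32$ with $a=s-r$.

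From now on $1\leq s<\frac32$, and constants depend only on $s$, $\|g\|_{H^s}$ and $\|h\|_{H^1}$. By density, $L^2$ continuity of the flow and weak compactness, we may assume in proving \eqref{eq:growth} that $(g,h)\in H^2\times H^{5/4}$. Then $u\in C^0_tH^2_x\cap C^1_tL^2_x$ by Theorem~\ref{thm:corner}. Let $\M(t)=\|u(t)\|_{L^2}^2$. By \eqref{eq:laws} and Propositions~\ref{prop:energy} and~\ref{prop:Hs} in the Appendix, $u$ is global and
\begin{equation}\label{eq:unif}
\sup_{t\geq0}\|u(t)\|_{H^s}+\|\M'\|_{L^1(\R^+)}\les1.
\end{equation}
As $w(0,t)=0$, it follows that $\|w(t)\|_{H^s(\R)}\les1$. By interpolation it suffices to treat $a=1$.

Put $U=u_{odd}$ and $V=U-h(t)\sgn x$. Then $V_x=(u_x)_{even}$ is bounded in $H^{s-1}(\R)$. For $N\geq2$ and a bounded interval $I=[t_0,t_1]\subset[0,\infty)$, define
$$
\epsilon_N=N^{-1}+|I|^{\frac12}N^{-2s},\qquad\rho=\epsilon_N^{-1}|U|^2+N^2\la\theta Nx\ra^{-2},
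$$
$$
\|v\|_{N,I}=\|v\|_{L^\infty_IL^2_x\cap L^4_IL^\infty_x}+\sup_{y\in\R}\|\rho^{\frac12}v(\cdot+y)\|_{L^2(\R\times I)}.
$$
The small absolute constant $\theta>0$ is fixed in the next proof. Convolution in $x$ with an $L^1$ kernel is bounded in this norm.

\begin{lemma}\label{lem:virial}
Let $iv_t+v_{xx}=P_N(G_1+G_2)$ on $\R\times I$, with $v(t_0)\in P_NL^2$. Then, uniformly in $N$ and $I$,
$$
\|v\|_{N,I}\les S:=\|v(t_0)\|_{L^2}+\|G_1\|_{L^{4/3}_tL^1_x}+\|\rho^{-\frac12}G_2\|_{L^2_{x,t}}.
$$
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the two terms of $\|v\|_{N,I}$. They are finite if $S$ is, since $\rho$ and $I$ are bounded. Fix $y$, and put $\zeta=\partial_x^{-1}v(\cdot+y)$, $f=i\zeta_t+\zeta_{xx}$ and $\omega=\int_0^x\rho$. A direct computation gives
\begin{multline}\label{eq:virial}
\frac d{dt}\int\omega\,\Im(\bar\zeta\zeta_x)=2\int\rho|\zeta_x|^2+\int\big(\omega_t\Im(\bar\zeta\zeta_x)+\rho_x\Re(\bar\zeta\zeta_x)\big)\\
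+\int\omega\,\Re(\bar f\zeta_x-\bar\zeta f_x).
\end{multline}
We have $|\omega|\les_\theta N$. The local conservation of mass gives
$$
\omega_t=\epsilon_N^{-1}\big(\M'\sgn x-2\Im(\bar UV_x)\big).
$$
Therefore
$$
|\omega_t|+|\rho_x|\leq N|\M'|+2\theta N\rho+4\epsilon_N^{-\frac12}\rho^{\frac12}|V_x|.
$$
Integrate \eqref{eq:virial} over $I$. At frequency $N$, the operator $\partial_x^{-1}$ has a kernel of $L^1$ norm $O(1/N)$. Using \eqref{eq:unif}, we obtain
$$
\|\rho^{\frac12}\zeta_x\|_{L^2}^2\leq C\theta B^2+C\epsilon_N^{-\frac12}B\|V_x\zeta\|_{L^2}+C_\theta\big(A^2+S(A+B)\big),
$$
where $C$ is absolute. Next, write
$$
V_x=\partial_xP_{\leq\theta N}U+P_{>\theta N}V_x-2hP_{\leq\theta N}\delta.
$$
The first term is the convolution of $U$ with a kernel of $L^1$ norm $C\theta N$. It contributes at most $C\theta\epsilon_N^{1/2}B$ to $\|V_x\zeta\|_{L^2}$. The other two terms have $L^4_IL^2_x$ norm at most $C_\theta(|I|^{1/4}N^{1-s}+N^{1/2})$. Since $\|\zeta\|_{L^4_IL^\infty_x}\les A/N$, they contribute at most $C_\theta\epsilon_N^{1/2}A$. Taking the supremum in $y$ and fixing $\theta$ small, we get $B\les A+S$.

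For free waves, this and \eqref{eq:str} give $\|\rho^{1/2}W_\R P_N\varphi\|_{L^2}\les\|\varphi\|_{L^2}$. The dual of this estimate, \eqref{eq:str} and the Christ--Kiselev lemma now give $A\les S$ in general.
\end{proof}

Let $V_N=P_NV$, $w_N=P_Nw$ and $b_N(I)=\|V_N\|_{N,I}$. With $R_N=P_N[F(U)-F(h)\sgn]$, the equations are
\begin{align*}
(i\partial_t+\partial_x^2)V_N&=-(ih'+\lambda F(h))P_N\sgn-\lambda R_N,\\
(i\partial_t+\partial_x^2)w_N&=-\lambda F(h)P_N\sgn-\lambda R_N.
\end{align*}

\begin{lemma}\label{lem:rec}
For $N\geq32$,
\begin{equation}\label{eq:recV}
b_N(I)\les\|V_N(t_0)\|_{L^2}+N^{-\frac32}+\epsilon_N\sum_{M\geq N/16}b_M(I).
\end{equation}
If $I=[0,T]$, then also
\begin{equation}\label{eq:recw}
\|w_N(T)\|_{L^2}\les N^{-\frac52}+\epsilon_N\sum_{M\geq N/16}b_M(I).
\end{equation}
\end{lemma}
\begin{proof}
Since $\rho^{-1/2}\leq N^{-1}\la Nx\ra$, we have
\begin{equation}\label{eq:point}
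\big\|\rho^{-\frac12}k(t)\la Nx\ra^{-2}\big\|_{L^2_{x,t}}\les N^{-\frac32}\|k\|_{L^2}.
\end{equation}
Write $V=V_l+V_h$ with $V_l=P_{\leq N/32}V$. Then
$$
F(U-V_h)=F(h)\sgn+\big[2|h|^2V_l+h^2\overline{V_l}+F(V_l)\big]+Q\sgn,
$$
where $Q=2h|V_l|^2+\bar hV_l^2$. The operator $\widetilde P_N$ annihilates both $Q$ and the bracket. If $\Phi_N$ is its kernel, it follows that
$$
\widetilde P_N(Q\sgn)(x)=\int\Phi_N(x-x')(\sgn x'-\sgn x)Q(x')\,dx'.
$$
Here $|x-x'|=|x|+|x'|$ on the support of the integrand. Moreover $|V_l(x')|^2\les|x'|$, because $V_l$ is odd and $\|\partial_xV_l\|_{L^2}\les1$. Hence $|\widetilde P_N(Q\sgn)|\les N^{-1}|h|\la Nx\ra^{-2}$. By \eqref{eq:point}, this term contributes $O(N^{-5/2})$ to $S$ in Lemma~\ref{lem:virial}.

Next, $F(U)-F(U-V_h)=G_1+G_2$ with $|G_1|\les|V_h|^3$ and $|G_2|\les|U|^2|V_h|$. We have $\|V_h\|_{L^\infty_tL^2_x}\les N^{-s}$, and $\epsilon_M\les\epsilon_N$ for $M\geq N/16$. Therefore
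\begin{align*}
\|G_1\|_{L^{4/3}_tL^1_x}+\|\rho^{-\frac12}G_2\|_{L^2}&\les|I|^{\frac12}N^{-2s}\|V_h\|_{L^4_tL^\infty_x}+\epsilon_N^{\frac12}\|UV_h\|_{L^2}\\
&\les\epsilon_N\sum_{M\geq N/16}b_M(I).
\end{align*}
This accounts for $R_N$ in both equations.

Since $|\widetilde P_N\sgn|\les\la Nx\ra^{-2}$ and $ih'+\lambda F(h)\in L^2$, Lemma~\ref{lem:virial} and \eqref{eq:point} give \eqref{eq:recV}. For \eqref{eq:recw}, note that $F(h)\in L^\infty$ and $F(h)'\in L^1$. Integration by parts gives $|\int_0^Te^{it\xi^2}F(h)\,dt|\les\xi^{-2}$. As $\|P_N\sgn\|_{L^2}\approx N^{-1/2}$, the term $F(h)P_N\sgn$ contributes $O(N^{-5/2})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:growth}]
Fix $T$. For a small $\eta\in(0,1)$ to be chosen, put
$$
\beta=\sup\big\{N^sb_N(I):N\geq2,\ I\subset[0,T],\ |I|\leq\eta N^{4s}\big\}.
$$
This is finite. Indeed, with constants depending on $T$ and $u$, the $H^2$ regularity gives $b_N=O(N^{-1})$, and then \eqref{eq:recV} gives $b_N=O(N^{-s})$.

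Let $|I|\leq\eta N^{4s}$ and $M\geq N/16$. Then $I$ is a union of $O(1)$ intervals $I_k$ of length at most $\eta M^{4s}$. Shortening an interval increases $\rho$, so $b_M(I)\leq\sum_kb_M(I_k)\les\beta M^{-s}$. For $N\geq32$, \eqref{eq:recV} now gives
$$
N^sb_N(I)\leq C+C(N^{-1}+\eta^{\frac12})\beta.
$$
Choose $\eta$ and $N_1\geq32$ with $C(N_1^{-1}+\eta^{1/2})\leq\frac12$. For $N<N_1$, Bernstein's inequality gives $N^sb_N(I)\leq C(N_1)$. Hence $\beta\les1$, uniformly in $T$.

Now take $I=[0,T]$, and a dyadic $N_0\approx\la T\ra^{1/4s}$ with $N_0\geq32$ and $T\leq\eta(N_0/16)^{4s}$. For $N\geq N_0/16$ we have $b_N\les N^{-s}$ and $\epsilon_N\les N_0/N$. By \eqref{eq:recV},
$$
N^sb_N\les N^s\|V_N(0)\|_{L^2}+N^{s-\frac32}+N_0/N,\qquad N\geq N_0.
$$
Thus $\sum_{N\geq N_0/16}N^{2s}b_N^2\les1$. By \eqref{eq:recw} and Young's inequality,
$$
\sum_{N\geq N_0}N^{2s+2}\|w_N(T)\|_{L^2}^2\les N_0^2.
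$$
The frequencies $N<N_0$ obey the same bound because $\|w\|_{H^s}\les1$. Hence $\|w(T)\|_{H^{s+1}}\les N_0\approx\la T\ra^{1/4s}$.
\end{proof}

\begin{proof}[Proof of optimality]
Suppose that the upper limit is finite for every $g\in H^s_{odd}$. By Baire's theorem and Lemma~\ref{lem:baire}, there is $n$ such that $\|\N_tf\|_{H^{s+a}(\R)}\leq n\vartheta(t)$ for $t\geq n$ and all small $f\in H^s(\R)$.

Fix a Schwartz function $\varphi$ with $\N_1\varphi\neq0$. One exists by scaling and density, since $A_3\not\equiv0$ in Section~\ref{sec:sharp}. Let $f(x)=\mu e^{iNx}\varphi(\mu x)$ with $\mu=cN^{-2s}$. Then $\|f\|_{H^s}\les c^{1/2}$, and we fix $c$ small. By the scaling and Galilean symmetries, at $t=\mu^{-2}\approx N^{4s}$ we have
$$
\N_tf(x)=\mu e^{iNx-iN^2t}(\N_1\varphi)(\mu(x-2Nt)).
$$
Its $H^{s+a}$ norm is $\gtrsim\mu^{1/2}N^{s+a}\approx t^{a/4s}$. This is a contradiction as $N\to\infty$.
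\end{proof}

\section{Appendix}
Here $u\in C^0_tH^2_x\cap C^1_tL^2_x$ solves \eqref{nls}, and $h\in H^1(\R^+)$. Integrals in $x$ are over $\R^+$. Put $\nu=\lambda/2$, $h_1=u_x(0,\cdot)$, and
$$
\M=\int|u|^2,\qquad\mathcal P=\int\bar uu_x,\qquad E=\int\big(|u_x|^2-\nu|u|^4\big).
$$
The standard balance laws \cite{BSZ,ET} are
\begin{equation}\label{eq:laws}
\begin{gathered}
\M'=2\Im(\bar hh_1),\qquad E'=-2\Re(\bar h_1h'),\\
\mathcal P'=-\bar hh'+i(|h_1|^2+\nu|h|^4).
\end{gathered}
\end{equation}
The first bound follows the argument of \cite{BSZ,ET}. The change is that time is divided according to the $L^2$ mass of $h$, so that only finitely many steps are needed.

\begin{proposition}\label{prop:energy}
For $\lambda=\pm1$ we have $\sup_t\|u(t)\|_{H^1}+\|h_1\|_{L^2}\leq C(\|g\|_{H^1},\|h\|_{H^1})$.
\end{proposition}
\begin{proof}
Suppose that $\|h\|_{L^2(t_0,t)}\leq\eta\leq1$, and let $J=\int_{t_0}^t|h_1|^2$. Below, $C$ is absolute, and $C_0$ depends on $\|u(t_0)\|_{H^1}$ and $\|h\|_{H^1}$. By \eqref{eq:laws} and the inequality $\|u\|_{L^4}^4\leq C\M^{3/2}\|u_x\|_{L^2}$, at time $t$ we have
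$$
\M\leq C_0+2\eta J^{\frac12},\qquad\|u_x\|_{L^2}\leq C_0(1+J^{\frac14})+C\M^{\frac32}.
$$
The law for $\mathcal P$ then gives
$$
J\leq C_0+\M^{\frac12}\|u_x\|_{L^2}\leq C_0(1+J^{\frac12})+C\eta^2J.
$$
For a small absolute $\eta$ this bounds $J$, and hence $\|u(t)\|_{H^1}$. Finally, $\R^+$ is a union of at most $1+\eta^{-2}\|h\|_{L^2}^2$ intervals on which $\|h\|_{L^2}\leq\eta$.
\end{proof}

\begin{proposition}\label{prop:Hs}
For $\lambda=\pm1$ and $1<s<\frac32$ we have $\sup_t\|u(t)\|_{H^s}\leq C(s,\|g\|_{H^s},\|h\|_{H^1})$.
\end{proposition}
\begin{proof}
We show that for all large $N$, uniformly in $t$,
\begin{equation}\label{eq:Kbound}
\K(N,u_x(t))^2\les\K(N,g')^2+N^{-1}.
\end{equation}
Multiplying by $N^{2s-2}$ and summing proves the claim, by \eqref{eq:K} and Proposition~\ref{prop:energy}.

\emph{The Riccati variable.} Let $\kappa=(1-i)N$ and
$$
\mathcal Jf(x)=\kappa(\kappa-\partial_x)^{-1}f(x)=\kappa\int_0^\infty e^{-\kappa y}f(x+y)\,dy.
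$$
This operator has norm at most $\sqrt2$ on $L^2(\R^+)$ and on $H^1(\R^+)$, and it maps $L^2$ to $H^1$. For large $N$, the contraction principle solves
$$
p=\mathcal J(u+\nu\kappa^{-2}\bar up^2)
$$
with $\|p\|_{H^1}\les1$. By the implicit function theorem, $p\in C^1_tH^1_x$. The function $m=p/\kappa$ satisfies
\begin{equation}\label{eq:ric}
\begin{aligned}
m_x&=\kappa m-u-\nu\bar um^2,\\
m_t&=i\big(\kappa m_x-u_x+2\nu|u|^2m+\nu\bar u_xm^2\big).
\end{aligned}
\end{equation}
The first equation is the definition. For the second, let $D$ be the difference of its two sides. Differentiating in $x$ and using \eqref{nls} gives $D_x=(\kappa-2\nu\bar um)D$. Since $D\in L^2$ and the coefficient has positive real part, $D=0$. From \eqref{eq:ric} and \eqref{nls} we get
\begin{equation}\label{eq:cons}
\partial_t(\bar um)=i\partial_x\big[(\kappa\bar u-\bar u_x)m-|u|^2\big].
\end{equation}
Put $n=\kappa(p-u)$ and $d=n-u_x$. The first equation in \eqref{eq:ric} gives
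\begin{equation}\label{eq:nd}
n=p_x+\nu\kappa^{-1}\bar up^2,\qquad\kappa d=n_x+\nu\bar up^2.
\end{equation}
In particular $\|n\|_{L^2}\les1$. The decomposition $u_x=-d+n$ and \eqref{eq:nd} show that $\K(N,u_x)\les\|d\|_{L^2}+N^{-1}$. Conversely,
$$
d=(\mathcal J-1)u_x+\nu\kappa^{-1}\mathcal J(\bar up^2),\qquad\mathcal J-1=\kappa^{-1}\mathcal J\partial_x,
$$
so $\|d\|_{L^2}\les\K(N,u_x)+N^{-1}$. Thus \eqref{eq:Kbound} will follow from
\begin{equation}\label{eq:dbound}
\|d(t)\|_{L^2}^2\leq\|d(0)\|_{L^2}^2+O(N^{-1}).
\end{equation}

\emph{The functional.} Define
$$
\mathcal G=E+\kappa\int\bar ud+\bar h\,n(0,t),\qquad\mathcal E=\frac1N\Big(\Re(\kappa\mathcal G)-\frac12|n(0,t)|^2\Big).
$$
By \eqref{eq:nd} and an integration by parts,
$$
\mathcal G=-\int\bar u_xd+\nu\int\bar u^2(p^2-u^2)=\|d\|_{L^2}^2-\frac1\kappa\int\bar nn_x+O(N^{-1}).
$$
Hence $\mathcal E=\|d\|_{L^2}^2+O(N^{-1})$.

\emph{The flux.} From now on $p,n,d$ denote their values at $x=0$, except under an integral in $x$. Put $e=i\kappa d-h'+i\nu|h|^2h$. The second equation in \eqref{eq:ric} becomes
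\begin{equation}\label{eq:nprime}
n'=\kappa e+i\nu\big(\bar h_1p^2-\kappa^{-1}\bar hn^2\big).
\end{equation}
We have $\kappa\int\bar ud=\kappa^3\int\bar um-\kappa^2\M-\kappa\mathcal P$. By \eqref{eq:cons} and \eqref{eq:laws}, its time derivative is $-\kappa\bar he+i\kappa\bar h_1d$. Adding $E'$ and $(\bar hn)'$, and using \eqref{eq:nprime}, we find
$$
\mathcal G'=\bar h_1e+\bar h'd+i\nu\kappa^{-1}\bar hn\big(\bar h_1(p+h)-\bar hn\big).
$$
Write $\bar h_1e=\bar ne-\bar de$. Use \eqref{eq:nprime} in the first term and the definition of $e$ in the second. The quantities $h$, $p$ and $n/\kappa$ are bounded, and $|n|\leq|d|+|h_1|$. Therefore
$$
\mathcal G'=\kappa^{-1}\bar nn'-i\kappa|d|^2+O\big(|d|(|h|+|h'|)+N^{-1}(|d|^2+|h_1|^2)\big).
$$
Our choice of $\kappa$ gives $-i\kappa^2=-2N^2$. For large $N$ we conclude that
$$
\mathcal E'\leq-N|d|^2+CN^{-1}\big(|h|^2+|h'|^2+|h_1|^2\big).
$$
By Proposition~\ref{prop:energy}, the last bracket is integrable on $\R^+$. This proves \eqref{eq:dbound}.
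\end{proof}

\end{document}
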